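# Bound states force spectral minimal partitions in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann, Kennedy and Tavares showed that the minimal energy $\mathcal L_{k,\infty}$ of a $k$-partition for a Schrödinger operator is at most the bottom $\Sigma$ of the essential spectrum. They also showed that minimizers with ground states exist when this inequality is strict. For every planar open set we improve the bound to $\mathcal L_{k,\infty}\le\lambda_{3k-4}$, for $k\ge2$. Thus $3k-4$ eigenvalues below $\Sigma$, however weakly bound, force existence. For $k=2,\dots,6$ we find the exact number of eigenvalues needed: $2,5,6,10,11$. In dimensions $d\ge3$, no finite number suffices for any $k\ge3$. On connected sets in every dimension, we also prove that every minimizer with ground states is a regular equipartition, even at the threshold.

## 1. Introduction

### Setting

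Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a nonempty open set, and let $0\le V\in L^\infty_{\rm loc}(\Omega)$. We assume neither boundedness nor boundary regularity. Functions are real-valued, and $\|\cdot\|$ is the $L^2$ norm. Put
$$a(u)=\int(|\nabla u|^2+Vu^2),\qquad \mathcal R(u)=\frac{a(u)}{\|u\|^2}.$$
For open $\omega\subset\Omega$, let $\mathcal H(\omega)$ be the closure of $C_c^\infty(\omega)$ in the norm $(a(u)+\|u\|^2)^{1/2}$. Let $\lambda(\omega)$ be the infimum of $\mathcal R$ on $\mathcal H(\omega)\setminus\{0\}$, and write $\mathcal H=\mathcal H(\Omega)$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the min–max values of $a$ on $\mathcal H$, and let $\Sigma\le\infty$ be the bottom of the essential spectrum. Then $\lambda_n\le\Sigma$, with strict inequality exactly when there are at least $n$ eigenvalues below $\Sigma$, counted with multiplicity.

For $1\le p\le\infty$, let $\mathcal L_{k,p}$ be the infimum of the $\ell^p$ norm of $(\lambda(\omega_1),\dots,\lambda(\omega_k))$ over disjoint nonempty open sets $\omega_i\subset\Omega$. A tuple of functions is *segregated* if $u_iu_j=0$ a.e. for $i\ne j$. By [HKT, Proposition 1.7], $\mathcal L_{k,p}$ is also the infimum of the $\ell^p$ norm of $(\mathcal R(u_i))_i$ over segregated $k$-tuples in $\mathcal H\setminus\{0\}$. A tuple attaining it is a *relaxed minimizer*.

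### Previous results

Hofmann, Kennedy and Tavares [HKT, Theorems 1.3 and 1.4] proved
$$\mathcal L_{k,\infty}\le\Sigma,\qquad \mathcal L_{k,p}^p\le\mathcal L_{k-1,p}^p+\Sigma^p\quad(p<\infty),\tag{1}$$
and showed that a relaxed minimizer exists whenever the relevant inequality is strict. For $p=\infty$ and $\mathcal L_{k,\infty}<\Sigma$, they construct *one* minimizer that is regular and is an equipartition. They state the expectation that all minimizers have these properties [HKT, Theorem 1.6, Proposition 1.9 and the comment after it].

Their existence criterion involves the unknown partition energy. The min–max bound $\lambda_k\le\mathcal L_{k,\infty}$ gives a necessary spectral condition for it. A sufficient condition requires an upper bound, and the known ones do not provide it.

- For bounded planar domains, Helffer, Hoffmann-Ostenhof and Terracini [HHT] have $\mathcal L_{2,\infty}=\lambda_2$. They bound $\mathcal L_{k,\infty}$ by any eigenvalue having an eigenfunction with $k$ nodal domains, with no control on the index of that eigenvalue. They also prove regularity and equipartition of all minimizers in that setting; see [TZ] for other costs on bounded domains.
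- Lee, Oveis Gharan and Trevisan [LOT] construct disjointly supported functions on graphs from many eigenfunctions, but lose a multiplicative factor in the energy. Estimates of this type cannot handle eigenvalues close to $\Sigma$.

The sharp planar multiplicity bounds of Chen, Long and Zhang [CLZ] are related, but concern a single eigenspace. To my knowledge, no universal inequality $\mathcal L_{k,\infty}\le\lambda_{f(k)}$ was known for any $k\ge3$, even on bounded planar domains.

### New results

Define $n(k)$ by the following table.

| $k$ | 2 | 3 | 4 | 5 | 6 | odd $k\ge7$ | even $k\ge8$ |
|---|---|---|---|---|---|---|---|
| $n(k)$ | 2 | 5 | 6 | 10 | 11 | $3k-4$ | $3k-6$ |

In particular, $n(k)\le3k-4$.

**Theorem A.** *Let $d=2$ and $k\ge2$. Then*
$$\lambda_k\le\mathcal L_{k,\infty}\le\lambda_{n(k)}\le\Sigma .$$
*If there are at least $n(k)$ eigenvalues below $\Sigma$, then (1) is strict and a relaxed minimizer exists for $p=\infty$. The same holds for every finite $p$ such that*
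$$k\,\lambda_{n(k)}^p<\lambda_1^p+\dots+\lambda_{k-1}^p+\Sigma^p,$$
*and in particular for all sufficiently large $p$.*

Hence, on any planar open set, $\mathcal L_{k,\infty}<\Sigma$ for all $k$ if and only if there are infinitely many eigenvalues below $\Sigma$.

For the sharpness statement, write $k-1=4s+r$ with $0\le r\le3$. Put $e(k)=9s+e_r$, where $(e_0,e_1,e_2,e_3)=(0,1,4,5)$.

**Theorem B.** *In each case below there is a bounded potential $V\ge0$ on $\Omega=\mathbb R^d$, constant outside a compact set, such that*
$$\lambda_N<\Sigma=\mathcal L_{k,\infty}$$
*and $\mathcal L_{k,p}$ has no relaxed minimizer for any $p\in[1,\infty]$:*

*(a) $d=2$, $k\ge2$ and $N=e(k)$;*

*(b) $d\ge3$, $k\ge3$ and $N$ arbitrary.*

Since $e(k)=n(k)-1$ for $2\le k\le6$, the index in Theorem A is optimal for these $k$. For $k\ge7$ we do not determine the optimal index, but it lies between $\frac94k-3$ and $3k-4$.

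The last theorem confirms the expectation of [HKT] on connected sets and removes the threshold hypothesis. For a tuple $v$, write $\hat v_i=v_i-\sum_{j\ne i}v_j$.

**Theorem C.** *Let $d\ge2$, $k\ge2$, and let $\Omega$ be connected. Let $(u_1,\dots,u_k)$ be any relaxed minimizer for $L=\mathcal L_{k,\infty}$, where $L=\Sigma$ is allowed. Then each $u_i$ has one sign, say $u_i\ge0$, and the following hold.*

*(i) $\mathcal R(u_i)=L$ for all $i$.*

*(ii) There are $\alpha_i>0$ such that $v_i=\alpha_iu_i$ satisfy, in distributions on $\Omega$,*
$$(-\Delta+V-L)v_i\le0,\qquad(-\Delta+V-L)\hat v_i\ge0.\tag{2}$$

*(iii) The $u_i$ are locally Lipschitz. The sets $\omega_i=\{u_i>0\}$ are connected, satisfy $\lambda(\omega_i)=L$, and cover $\Omega$ up to a null set.*

*(iv) If $V\in C^1(\Omega)$, the free boundary conclusions of [HKT, Theorem 1.6(2)] hold for $(v_i)$. In particular, the common zero set is a $C^{1,\alpha}$ hypersurface outside a relatively closed set of Hausdorff dimension at most $d-2$.*

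*If $L<\Sigma$, every minimal partition is an equipartition with connected cells, and agrees up to null sets with such a partition $(\omega_i)$.*

Connectedness is necessary, as two disjoint balls of slightly different radii show for $k=2$.

### Method

We lift connected planar open sets to contractible subsets of $\mathbb R^3$, preserving inclusion and disjointness. Applied to the nodal domains of low-energy functions, this gives an odd map from a sphere to a space of signed measures with few atoms. A cohomological estimate then bounds the dimension of the sphere.

Borsuk–Ulam arguments on nodal domains were used by Sévennec [Se] and Lovász–Schrijver [LS] to bound the multiplicity of the second eigenvalue. Our spaces of measures are signed versions of the barycenter spaces of Bahri and Coron. The proof of Theorem C uses penalization in the spirit of [HHT], the variations of [CTV], and Almgren's frequency function.

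## 2. Lifting planar domains

Identify $\mathbb R^2$ with $\mathbb C$. For a bounded, connected, nonempty open set $D\subset\mathbb C$, let $\Phi(D)$ be the set of $(z,r)\in\mathbb C\times(0,\infty)$ such that

- the open disc $B(z,r)$ meets $D$, and
- $D\setminus\overline{B(z,r)}$ contains a closed curve with nonzero winding number about $z$.

**Lemma 1.** *The set $\Phi(D)$ is bounded, open and contractible. If $D\subset D'$, then $\Phi(D)\subset\Phi(D')$. If $D\cap D'=\emptyset$, then $\Phi(D)\cap\Phi(D')=\emptyset$.*

*Proof.* Boundedness, openness and monotonicity follow from the definition.

Suppose that $D\cap D'=\emptyset$ and $(z,r)\in\Phi(D)\cap\Phi(D')$, with curves $\gamma\subset D$ and $\gamma'\subset D'$. The set $D'\cup B(z,r)$ is connected, contains $z$ and avoids $\gamma$. Hence $\gamma'$ lies in a bounded component of $\mathbb C\setminus\gamma$, and so $\max_{\gamma'}|\cdot|<\max_\gamma|\cdot|$. By symmetry the reverse inequality also holds, a contradiction.

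For contractibility, let $\widehat D$ be the set of points $z$ about which some closed curve $\gamma\subset D\setminus\{z\}$ has nonzero winding number. The fibre of $\Phi(D)$ over $z\in\widehat D$ is the interval
$$\operatorname{dist}(z,D)<r<\sup_\gamma\operatorname{dist}(z,\gamma),$$
where the supremum is over these curves. It is nonempty because $D$ is open. A partition of unity gives a continuous section of $\Phi(D)\to\widehat D$, and $\Phi(D)$ deformation retracts onto this section along the fibres.

The set $\widehat D$ is open and contains $D$. It is connected: for $z$ and $\gamma$ as above, the component of $z$ in $\mathbb C\setminus\gamma$ lies in $\widehat D$ and has its boundary in $D$.

By the standard construction of a cycle around a compact set, a point $z\notin D$ belongs to $\widehat D$ exactly when it lies in a compact, relatively open subset of $\mathbb C\setminus D$. Components and quasi-components of a compact Hausdorff space coincide. Therefore $S^2\setminus\widehat D$ is the component of $\infty$ in $S^2\setminus D$, and is connected. Thus $\widehat D$ is a simply connected planar domain, and is contractible. ∎

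## 3. Signed measures with few atoms

All cohomology has coefficients in $\mathbb F_2$. Let $Y$ be a finite simplicial complex with a free simplicial involution $y\mapsto-y$, and let $\xi\in H^1(Y/\pm)$ be the class of the double cover. Put
$$h(Y)=\min\{n\ge0:\xi^n=0\}.$$
We use three standard facts.

1. $h(S^{N-1})=N$ for the antipodal involution.
2. $h(Y)\le1$ if there is an odd continuous map $Y\to\{\pm1\}$.
3. If the vertices of $Y$ are split into two invariant classes, inducing subcomplexes $Y'$ and $Y''$, then $h(Y)\le h(Y')+h(Y'')$.

The third follows from the relative cup product. Indeed, the open sets $Y\setminus Y''$ and $Y\setminus Y'$ cover $Y$ and retract equivariantly to $Y'$ and $Y''$.

Fix a closed cube $I\subset\mathbb C\times\mathbb R=\mathbb R^3$ centred at $0$. Let $P_m^\delta$ be the space of signed measures on $I$ of total variation one, supported on at most $m$ points, whose atoms of opposite sign are at distance at least $\delta$. With weak convergence of the positive and negative parts, $P_m^\delta$ is compact and metrizable. The involution $\mu\mapsto-\mu$ is free.

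**Proposition 2.** *Let $m\ge1$. If there is an odd continuous map $Y\to P_m^\delta$ for some $\delta>0$, then $h(Y)\le3m-2$. If $m=4$, then $h(Y)\le9$.*

*Proof.* We may decrease $\delta$ freely. In Steps 1–3, $H_c^*$ denotes Čech cohomology with compact supports.

**Step 1: graph configuration spaces.** For a simple graph $G$ on $\{1,\dots,j\}$, let
$$M_G=\{x\in(\operatorname{int}I)^j:x_a\ne x_b\text{ for all }ab\in G\}.$$
We claim that $H^n_c(M_G)=0$ for $n<j+2$. If $G$ has no edges, this holds because $M_G\cong\mathbb R^{3j}$ and $3j\ge j+2$. Otherwise, delete and contract an edge $e$. The set $M_G$ is open in $M_{G-e}$ with complement $M_{G/e}$. The exact sequence
$$H_c^{n-1}(M_{G/e})\to H_c^n(M_G)\to H_c^n(M_{G-e})$$
proves the claim by induction on the number of edges. Poincaré duality gives
$$H^n(M_G)=0\qquad(n>2j-2).\tag{3}$$

For two simple graphs $G,W$ on $\{1,\dots,j\}$, with $j\le m$, let
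$$F(G,W)=\{x\in I^j:\ |x_a-x_b|\ge\delta\text{ for }ab\in G,\ \ x_a\ne x_b\text{ for }ab\in W\}.$$
We claim that, for small $\delta$,
$$H_c^n(F(G,W))=0\qquad(n>2j-2).\tag{4}$$

First let $W$ have no edges. If $G$ also has none, $F$ is a cube. Otherwise $F$ is the compact semialgebraic set $\{\rho\ge\delta\}$, where $\rho(x)=\min_{ab\in G}|x_a-x_b|$. By Hardt's theorem [BCR, §9.3], a continuous semialgebraic function is a trivial fibration over some interval $(0,\delta_0]$. So for small $\delta$, $F$ is a deformation retract of $\{\rho>0\}$. Shrinking the cube shows that $\{\rho>0\}$ is homotopy equivalent to $M_G$. Now (3) gives (4). There are finitely many graphs, so one $\delta$ works for all.

Next induct on the number of edges of $W$, and take $e\in W$. If $e\in G$, deleting it from $W$ changes nothing. Otherwise $F(G,W)$ is open in $F(G,W-e)$ with complement $F(G/e,W/e)$. The same exact sequence proves (4).

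**Step 2: finite quotients.** Let a finite group $\Gamma$ act freely on a finite-dimensional locally compact metric space $X$. If $H_c^n(X)=0$ for all $n>n_0$, the same holds for $X/\Gamma$.

Indeed, for $|\Gamma|=2$ there is the exact Gysin sequence
$$H_c^n(X)\to H_c^n(X/\Gamma)\to H_c^{n+1}(X/\Gamma).$$
The second map is injective for all $n>n_0$, and the groups vanish in large degrees. This proves the assertion for $|\Gamma|=2$, and by iteration for $2$-groups. In general, let $\Gamma_2$ be a Sylow $2$-subgroup. The covering $X/\Gamma_2\to X/\Gamma$ has odd degree, so it is injective on cohomology by the transfer.

**Step 3: the general bound.** Filter $P_m^\delta$ by the closed subsets $P_j^\delta$. For $\varepsilon\in\{\pm1\}^j$, let $G_\varepsilon$ be the graph joining indices of opposite sign. Let $K_j$ be the complete graph and $\Delta^{j-1}$ the open simplex of positive weights with sum one. Then $(P_j^\delta\setminus P_{j-1}^\delta)/\pm$ is the quotient of
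$$\bigsqcup_\varepsilon F(G_\varepsilon,K_j)\times\Delta^{j-1}$$
by the free action of $\mathfrak S_j\times\{\pm1\}$. By Steps 1 and 2, its compactly supported cohomology vanishes above degree $(2j-2)+(j-1)=3j-3$.

The exact sequences of the filtration give $H^n(P_m^\delta/\pm)=0$ for $n>3m-3$. The class $\xi$ on $Y/\pm$ is pulled back from this space, so $\xi^{3m-2}=0$.

**Step 4: four atoms.** Let $P\supset P_4^\delta$ be the space of all signed measures of total variation one with at most four atoms in a larger open cube, with the same topology. In this step we use singular cohomology. Define an odd continuous map $T:P\to\mathbb R^3\times\mathbb C^3=\mathbb R^9$ by
$$T(\mu)=\left(\Big(\int r^l\,d\mu\Big)_{l=0,1,2},\ \Big(\int(1+ir)z^l\,d\mu\Big)_{l=1,2,3}\right).$$

Suppose that $T(\mu)=0$. The projection of $(1+ir)\mu$ to $\mathbb C$ has at most four atoms and annihilates $1,z,z^2,z^3$, so it is zero. Thus the restriction of $\mu$ to each vertical line annihilates $1$ and $r$. Each occupied line therefore carries at least three atoms, so exactly one line is occupied. Since also $\int r^2d\mu=0$, the zero set $Z$ of $T$ consists of the measures
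$$\sum_{a=1}^4t_a\delta_{(z,r_a)},\qquad r_1<\dots<r_4,\qquad\sum_at_ar_a^l=0\quad(l=0,1,2).$$
Here all $t_a$ are nonzero, and $t$ is determined up to sign by the $r_a$.

The measures with exactly four atoms form an open subset of $P$ which is a $15$-dimensional manifold. The closed set $Z$ is a submanifold of it of codimension $9$, and $Z/\pm$ is connected. By excision and the Thom isomorphism,
$$H^9\big(P/\pm,(P\setminus Z)/\pm\big)=\mathbb F_2,$$
and this group is detected on any small disc transverse to $Z$.

The map $T$ is a section of nine copies of the line bundle of the double cover. The mod $2$ Euler class $\xi^9$ of this bundle is therefore the image of a class in the relative group above. That class is the mod $2$ local degree of $T$ on a transverse disc.

To compute the degree, take a point of $Z$ with $z=0$ and weights $t^0$. Fix the $r_a$ and $z_4=0$. Vary $z_1,z_2,z_3$ near $0$, and vary $t$ near $t^0$ subject to $\sum|t_a|=1$. The first three components of $T$ are local coordinates for $t$, vanishing at $t^0$. We can therefore deform $t$ to $t^0$ in the other components without creating zeros. These components become
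$$\sum_{a=1}^3t_a^0(1+ir_a)z_a^l,\qquad l=1,2,3.$$
They are homogeneous complex polynomials of degrees $1,2,3$. By the description of $Z$ and homogeneity, their only common zero is the origin. By Bézout's theorem the local degree is $\pm6$, which is even. Hence $\xi^9=0$ on $P/\pm$, and so also on $Y/\pm$. ∎

## 4. Proof of Theorem A

Let $N=n(k)$ and $m=k-1$. Fix $c>\lambda_N$, and put $q(u)=a(u)-c\|u\|^2$. For open $U\subset\Omega$, let $\nu(U)$ be the supremum of the number of disjoint open sets $\omega\subset U$ with $\lambda(\omega)<c$.

The function $\nu$ is monotone. It is also additive over disjoint unions of open sets, because a test function with $q<0$ on such a union has $q<0$ on one of the pieces.

We show that $\nu(\Omega)\ge k$. This gives $\mathcal L_{k,\infty}<c$, and hence the upper bound. Suppose instead that $\nu(\Omega)\le m$.

**Step 1: a finite family of sign patterns.** By min–max and density, $q$ is negative definite on an $N$-dimensional space $E\subset C_c^\infty(\Omega)$. Let $S\cong S^{N-1}$ be the boundary of a cross-polytope centred at $0$ in $E$.

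For $u\in S$, we have $(|u|-3\epsilon)^+\to|u|$ in $\mathcal H$ as $\epsilon\to0$. Thus $\nu(\{|u|>2\epsilon\})\ge1$ for some $\epsilon>0$. It follows that $\nu(\{|u'|>\epsilon\})\ge1$ whenever $\|u'-u\|_\infty<\epsilon$. By compactness, there is a single $\epsilon>0$ with
$$\nu(\{|u|>\epsilon\})\ge1\qquad\text{for all }u\in S.$$

Triangulate $S$ symmetrically by simplices of diameter less than $\epsilon$ in the supremum norm. For a simplex $\sigma$, set
$$U_\sigma^\pm=\{x:\pm u(x)>0\text{ for every vertex }u\text{ of }\sigma\},\qquad\nu_\sigma=\nu(U_\sigma^+)+\nu(U_\sigma^-).$$
The sets $U_\sigma^+$ and $U_\sigma^-$ are bounded, open and disjoint. Their union contains $\{|u|>\epsilon\}$ for any vertex $u$ of $\sigma$. Hence
$$1\le\nu_\sigma\le m.$$
Moreover $U_{-\sigma}^\pm=U_\sigma^\mp$, and $U_\sigma^\pm\subset U_\tau^\pm$ whenever $\tau$ is a face of $\sigma$.

**Step 2: contractible sets of measures.** Let $\mathcal D_\sigma$ be the family of components $D$ of $U_\sigma^+$ or $U_\sigma^-$ with $\nu(D)\ge1$, each given the corresponding sign. This family is finite and nonempty. By Lemma 1, the sets $\Phi(D)$ with $D\in\mathcal D_\sigma$ are disjoint. Let $O_\sigma$ be their union, and choose the cube $I$ to contain every $O_\sigma$.

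Let $C_\sigma$ be the set of finitely supported signed measures on $O_\sigma$ of total variation one such that each $\Phi(D)$ contains at most $\nu(D)$ atoms, all with the sign of $D$. These sets have four properties.

(a) Every measure in $C_\sigma$ has at most $\nu_\sigma$ atoms.

(b) $C_{-\sigma}=-C_\sigma$.

(c) $C_\sigma\subset C_\tau$ and $O_\sigma\subset O_\tau$ if $\tau$ is a face of $\sigma$. Indeed, each $D\in\mathcal D_\sigma$ lies in some $D'\in\mathcal D_\tau$ of the same sign. We have $\Phi(D)\subset\Phi(D')$ and $\sum_{D\subset D'}\nu(D)\le\nu(D')$.

(d) A continuous family in $C_\sigma$ supported in a fixed compact subset of $O_\sigma$ is null-homotopic in $C_\sigma$, through measures supported in a fixed compact subset of $O_\sigma$.

To prove (d), contract each $\Phi(D)$ within itself to a point $p_D$, and push the measures forward. No cancellation occurs, and the number of atoms in each $\Phi(D)$ does not increase. The family ends in the convex hull of the measures $\operatorname{sign}(D)\delta_{p_D}$. This simplex lies in $C_\sigma$ and can be contracted linearly.

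**Step 3: the odd map.** Let $Y$ be the barycentric subdivision of the triangulation. Its simplices are the chains $\sigma_0\subsetneq\dots\subsetneq\sigma_r$. Let $Y_j$ be the subcomplex induced by the $\sigma$ with $\nu_\sigma\le j$.

We construct an odd map on $Y_j$ that sends the simplex of each chain into $C_{\sigma_0}$, with supports in a compact subset of $O_{\sigma_0}$. Proceed by induction over skeleta. By (c), the boundary of the simplex is already mapped into $C_{\sigma_0}$. By (d), the map extends over the simplex. Do this for one simplex in each antipodal pair, and use (b) for the other.

On each simplex, the positive and negative atoms stay in disjoint compact sets. There are finitely many simplices, so by (a) we obtain an odd map $Y_j\to P_j^\delta$ for some $\delta>0$. Proposition 2 gives
$$h(Y_j)\le3j-2\quad(j\ge1),\qquad h(Y_4)\le9,\qquad h(Y_0)=0,\tag{5}$$
where the last equality holds because $Y_0$ is empty.

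**Step 4: the contradiction.** If $m$ is even, then $N=h(Y)=h(Y_m)$. By (5), $N\le3k-5$, and $N\le9$ when $k=5$. This contradicts $N=n(k)$.

If $m$ is odd, let $Y''$ be the subcomplex induced by the $\sigma$ with $\nu_\sigma=m$. Along a chain in $Y''$, the numbers $\nu(U_\sigma^+)$ and $\nu(U_\sigma^-)$ are nonincreasing and have constant sum. Hence both are constant. They differ because $m$ is odd, so the sign of their difference defines an odd map $Y''\to\{\pm1\}$. Therefore
$$N\le h(Y_{m-1})+1.$$
By (5), $N\le1$ when $k=2$, $N\le10$ when $k=6$, and $N\le3k-7$ for all even $k\ge4$. This again contradicts $N=n(k)$. Thus $\mathcal L_{k,\infty}\le\lambda_{n(k)}$.

**The remaining assertions.** Order a segregated tuple of nonzero functions by increasing Rayleigh quotient. Its members are orthogonal both for $a$ and in $L^2$, so min–max gives $\mathcal R(u_j)\ge\lambda_j$. Hence
$$\mathcal L_{k,\infty}\ge\lambda_k,\qquad\mathcal L_{k-1,p}^p\ge\lambda_1^p+\dots+\lambda_{k-1}^p.$$
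Also $\mathcal L_{k,p}^p\le k\mathcal L_{k,\infty}^p\le k\lambda_{n(k)}^p$. The stated hypotheses therefore make (1) strict, and [HKT, Theorem 1.4] gives a relaxed minimizer. ∎

## 5. Proof of Theorem B

It suffices to find $V$ with $\lambda_N<\Sigma$ and the following property:
$$\text{no segregated $k$-tuple of nonzero functions has all }\mathcal R(u_i)\le\Sigma.\tag{6}$$
Indeed, (1) and (6) show that $\mathcal L_{k,\infty}=\Sigma$ and that it has no relaxed minimizer. For $p<\infty$, a relaxed minimizer would satisfy $\mathcal R(u_i)^p+\mathcal L_{k-1,p}^p\le\mathcal L_{k,p}^p$ for each $i$. By (1), this gives $\mathcal R(u_i)\le\Sigma$, contradicting (6).

### (a) The plane

Let $\Lambda(t)$ be the first Dirichlet eigenvalue of a cap of area $4\pi t$ in the unit sphere. It is strictly decreasing in $t$. The spherical harmonics $x_3$ and $3x_3^2-1$ give
$$\Lambda(\tfrac12)=2,\qquad\Lambda\big(\tfrac12(1-3^{-1/2})\big)=6.$$
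Note that $\frac12(1-3^{-1/2})>\frac15$. Put $(m_0,m_1,m_2)=(1,2,4)$. For $\ell=0,1,2$, we can then choose $\kappa_\ell$ with
$$\ell(\ell+1)<\kappa_\ell<\Lambda\big(1/(m_\ell+1)\big).$$

Let $b_\ell(x)=4\kappa_\ell(1+|x|^2)^{-2}$ and $q_\ell(u)=\int(|\nabla u|^2-b_\ell u^2)$. Under stereographic projection, $q_\ell$ is the form of $-\Delta_{S^2}-\kappa_\ell$. A point has zero capacity in $S^2$. Hence, on a sufficiently large disc $B$, the form $q_\ell$ is negative definite on a subspace of $C_c^\infty(B)$ of dimension $(\ell+1)^2$.

The spherical Faber–Krahn inequality [Sp] says that a function whose nonvanishing set has area at most $4\pi t$ has Rayleigh quotient at least $\Lambda(t)$. So if $0\ne u\in H_0^1(B)$ and $q_\ell(u)\le0$, the set $\{u\ne0\}$ has spherical area greater than $4\pi/(m_\ell+1)$. At most $m_\ell$ such functions can be segregated.

Write $k-1$ as a sum of $s$ fours, at most one two, and at most one one. For each summand $m_\ell$, take a translate $B_j$ of the corresponding disc, arranged so that the concentric doubles $2B_j$ are disjoint. Let $b$ equal the translated $b_\ell$ on $B_j$ and vanish elsewhere. Set
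$$A=\bigcup_j(2B_j\setminus B_j),\qquad V=\|b\|_\infty-b+M\mathbf 1_A.$$
For every $M>0$, we have $\Sigma=\|b\|_\infty$, and there are at least $e(k)$ eigenvalues below $\Sigma$.

Suppose that (6) fails along a sequence $M\to\infty$. Normalize the offending functions by $\int bu_i^2=1$. Then
$$\int|\nabla u_i|^2+M\int_Au_i^2\le1.$$
A subsequence converges weakly in $H^1(2B_j)$ and strongly in $L^2(2B_j)$ for every $j$. The limits are segregated and vanish on $A$, so their restrictions to $B_j$ lie in $H_0^1(B_j)$. They satisfy
$$\int bu_i^2=1,\qquad\sum_j\int_{B_j}(|\nabla u_i|^2-bu_i^2)\le0.$$
Thus each $u_i$ has a nonzero restriction to some $B_j$ on which the form is nonpositive. Adding the bounds $m_\ell$ over all discs gives $k\le k-1$, a contradiction. So (6) holds for large $M$.

### (b) Higher dimensions

By Colin de Verdière [CdV, Theorem 1.4], for $d\ge3$ and $N\ge2$ there is a bounded connected domain $G\subset\mathbb R^d$ with piecewise $C^1$ boundary whose Neumann eigenvalues satisfy $0=\mu_1<\mu_2=\dots=\mu_N$.

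There is $\kappa>\mu_2$ such that no three segregated nonzero functions in $H^1(G)$ all have Neumann quotient at most $\kappa$. Otherwise, compactness gives three such functions with quotient at most $\mu_2$. A nontrivial combination of the first two has mean zero, and is therefore an eigenfunction. It vanishes on a set of positive measure, contradicting analyticity.

Choose an $N$-dimensional space $E\subset C_c^\infty(\mathbb R^d)$ on which $\int_G(|\nabla f|^2-\kappa f^2)$ is negative definite. Let $B$ be a ball containing $\overline G$ and the supports of its elements. Choose a smooth $\phi>0$, equal to $1$ on $G$ and near infinity, with $\int_{B\setminus G}\phi^2$ small. Put
$$V=c+\frac{\Delta\phi}{\phi}-\kappa\mathbf 1_G,$$
with $c$ so large that $V\ge0$. Then $\Sigma=c$, and integration by parts gives
$$a(\phi f)-c\|\phi f\|^2=\int_{\mathbb R^d}\phi^2|\nabla f|^2-\kappa\int_Gf^2.$$
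This form is negative definite on $E$ if $\int_{B\setminus G}\phi^2$ is small enough, so $\lambda_N<\Sigma$. If it is nonpositive at some nonzero $f\in H^1(\mathbb R^d)$, then $f|_G$ is nonzero and has Neumann quotient at most $\kappa$. This proves (6) for every $k\ge3$. ∎

## 6. Proof of Theorem C

Replace $u_i$ by $|u_i|$; we return to the signs in Step 5. Put $q(f)=a(f)-L\|f\|^2$, and write $q(\cdot,\cdot)$ for its bilinear form. Let $\mathcal X\subset\mathcal H^k$ be the set of nonnegative segregated tuples, with zero components allowed. By local compactness, $\mathcal X$ is weakly sequentially closed. By the definition of $L$,
$$\max_iq(w_i)\ge0\quad(w\in\mathcal X),\qquad q(u_i)\le0\quad(1\le i\le k).\tag{7}$$

**Step 1: approximation of the given minimizer.** Let $K=2L+1$. For $0<\eta\le1$, define
$$F_\eta(w)=\eta^2\log\sum_ie^{q(w_i)/\eta^2}+\eta\sum_iq(w_i)+K\|w-u\|^2.$$
Equivalently, $F_\eta=\eta^2\log\sum_ie^{J_i/\eta^2}$, where
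$$J_i(w)=q(w_i)+\eta\sum_jq(w_j)+K\|w-u\|^2.$$
Each $J_i$ is convex, continuous and coercive on $\mathcal H^k$. Hence so is $F_\eta$, and it has a minimizer $w^\eta$ on $\mathcal X$.

Comparing with $u$ and using (7), we get
$$K\eta^{-1}\|w^\eta-u\|^2+\sum_iq(w_i^\eta)\le\eta\log k+\sum_iq(u_i).$$
Since $K>L$, the family $w^\eta$ is bounded in $\mathcal H^k$. It therefore converges to $u$ in $L^2$ and weakly in $\mathcal H^k$ as $\eta\to0$. Lower semicontinuity gives $\liminf\sum_iq(w_i^\eta)\ge\sum_iq(u_i)$. The same inequality now yields
$$\eta^{-1/2}\|w^\eta-u\|\to0.\tag{8}$$

**Step 2: the differential inequalities.** Fix $\eta$, write $w=w^\eta$, and set
$$\theta_i=\eta+\frac{e^{q(w_i)/\eta^2}}{\sum_je^{q(w_j)/\eta^2}},\qquad y_i=\theta_i^{1/2}w_i,\qquad g_i=K\theta_i^{-1/2}(w_i-u_i).$$
Since $\theta_i\ge\eta$, (8) shows that $\|g_i\|\to0$ as $\eta\to0$.

The function $\log\sum_ie^{s_i}$ is increasing in each variable and has bounded Hessian. Take any $y'\in\mathcal X$ and any real numbers $d_i\ge q(y_i')-q(y_i)$. Comparing $w$ with $(\theta_i^{-1/2}y_i')_i$ gives
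$$0\le\sum_id_i+2\sum_i\langle g_i,y_i'-y_i\rangle+C_\eta\Big(\sum_id_i^2+\|y'-y\|^2\Big).\tag{9}$$

Fix $i$ and $0\le\varphi\in C_c^\infty(\Omega)$, and let $t\downarrow0$. First replace only $y_i$ by $y_i'=(y_i-t\varphi)^+$. The negative part of $y_i-t\varphi$ is at most $t\varphi$, so
$$q(y_i')\le q(y_i-t\varphi)+Lt^2\|\varphi\|^2.$$
Use $d_i=-2tq(y_i,\varphi)+t^2a(\varphi)$ in (9). This gives
$$q(y_i,\varphi)\le\|g_i\|\,\|\varphi\|.\tag{10}$$

Next take
$$y_i'=(\hat y_i+t\varphi)^+,\qquad y_j'=(y_j-t\varphi)^+\quad(j\ne i),$$
and put $d_l=q(y_l')-q(y_l)$ for all $l$. Then $y'\in\mathcal X$, $|y_l'-y_l|\le t\varphi$, and $y_i'-\sum_{j\ne i}y_j'=\hat y_i+t\varphi$. Consequently
$$\sum_ld_l=2tq(\hat y_i,\varphi)+t^2q(\varphi).\tag{11}$$

To use (9), we check that each $d_l$ is $O(t)$. For $j\ne i$, let $f=y_j-y_j'=\min(y_j,t\varphi)$. Replacing only $y_j$ by $y_j+sf$ is admissible for $|s|\le1$. Letting $s\to0$ from both sides in (9) gives $q(y_j,f)=-\langle g_j,f\rangle$. Since $f=t\varphi$ on $\{y_j'>0\}$, it follows that
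$$d_j=-q(y_j+y_j',f)=\langle g_j,f\rangle-tq(y_j',\varphi)=O(t).$$
Then $d_i=O(t)$ by (11). Now (9) gives
$$q(\hat y_i,\varphi)\ge-\sum_l\|g_l\|\,\|\varphi\|.\tag{12}$$

Let $\eta\to0$ along a sequence for which $\theta_i^{1/2}\to\alpha_i\ge0$. Then $\sum_i\alpha_i^2=1$ and $y_i\rightharpoonup v_i:=\alpha_iu_i$. Passing to the limit in (10) and (12) proves (2), with $v\not\equiv0$. By density, (2) may be tested with any nonnegative element of $\mathcal H$.

The $v_i$ are nonnegative subsolutions, so they are locally bounded. Thus, locally, $-\Delta v_i\le M$ and $-\Delta\hat v_i\ge-M$ for some constant $M$. Nonnegative segregated $H^1$ tuples satisfying these inequalities are locally Lipschitz, by the interior regularity theorem of [CTV]. We still have to show that no $\alpha_i$ is zero.

**Step 3: stationarity.** Put $Q(w)=\sum_iq(w_i)$. For $w\in\mathcal X$, segregation gives, almost everywhere,
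$$0\le|v|^2+|w|^2-2\sum_i\hat v_iw_i\le2|v-w|^2$$
and
$$|\nabla v|^2+|\nabla w|^2-2\sum_i\nabla\hat v_i\cdot\nabla w_i\ge0.$$
Since $q(\hat v_i,w_i)\ge0$ and $V\ge0$, we obtain
$$Q(v)+Q(w)\ge-2L\|w-v\|^2.$$
Taking $w=v$ and using (7) shows that $q(v_i)=0$ for every $i$. Hence
$$Q(w)-Q(v)\ge-2L\|w-v\|^2\qquad(w\in\mathcal X).$$

Apply this to $w=(1+t\psi)v$ and to $w(x)=v(x+tX(x))$, with $\psi$ and $X$ smooth and compactly supported in $\Omega$. In both cases $\|w-v\|=O(|t|)$, so the first variation of $Q$ vanishes.

Put $W=V-L$, and translate a given point of $\Omega$ to the origin. Let $\psi$ approximate $\mathbf 1_{B_r}$ and let $X$ approximate $x\mathbf 1_{B_r}$. For almost every small $r$, we obtain
$$\int_{B_r}(|\nabla v|^2+W|v|^2)=\int_{\partial B_r}v\cdot\partial_rv,\tag{13}$$
$$r\int_{\partial B_r}(|\nabla v|^2-2|\partial_rv|^2)=(d-2)\int_{B_r}|\nabla v|^2-2\int_{B_r}W\,v\cdot(x\cdot\nabla)v.\tag{14}$$
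No derivative of $V$ is involved.

**Step 4: unique continuation.** Define
$$H(r)=r^{1-d}\int_{\partial B_r}|v|^2,\qquad E(r)=r^{2-d}\int_{B_r}(|\nabla v|^2+W|v|^2).$$
By (13), $H'=2E/r$. By (14), $E'=2r^{2-d}\int_{\partial B_r}|\partial_rv|^2+\mathcal E$, where
$$\mathcal E=r^{2-d}\int_{\partial B_r}W|v|^2-r^{1-d}\int_{B_r}W\big((d-2)|v|^2+2v\cdot(x\cdot\nabla)v\big).$$
The potential $W$ is locally bounded, and the Poincaré inequality gives
$$r^{-d}\int_{B_r}|v|^2\le C\Big(r^{2-d}\int_{B_r}|\nabla v|^2+H\Big).$$
Hence there is $r_0>0$, locally uniform in the centre, such that for $r\le r_0$
$$E+H\ge\tfrac12\Big(r^{2-d}\int_{B_r}|\nabla v|^2+H\Big),\qquad|\mathcal E|\le Cr(E+H).$$

By (13) and Cauchy–Schwarz, $(E/H)'\ge\mathcal E/H$ wherever $H>0$. Thus $e^{Cr^2}(1+E/H)$ is nondecreasing on every interval where $H>0$.

Suppose that $H(r_1)>0$ for some $r_1\le r_0$. On the maximal interval $(r_*,r_1]$ where $H>0$, we then have $(\log H)'\le\beta/r$ for some $\beta$. So $H(r)\ge H(r_1)(r/r_1)^\beta$ there, which forces $r_*=0$. Therefore either $v\equiv0$ on $B_{r_0}$, or $v$ vanishes to at most finite order at the centre.

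Since $r_0$ is locally uniform, the interior of $\{v=0\}$ is relatively closed in $\Omega$. It is empty because $\Omega$ is connected and $v\not\equiv0$. So $v$ vanishes to infinite order nowhere.

We now use a density argument, in the spirit of de Figueiredo and Gossez. At a density point of $\{v=0\}$, the local maximum estimate for subsolutions would give
$$\sup_{B_r}|v|\le C\left(\frac{|\{v\ne0\}\cap B_{2r}|}{r^d}\right)^{1/2}\sup_{B_{2r}}|v|=o(1)\sup_{B_{2r}}|v|.$$
Iteration would give vanishing to infinite order. Hence $v\ne0$ almost everywhere.

If $\alpha_i=0$, then $v=0$ on the set $\{u_i>0\}$, which has positive measure. So every $\alpha_i$ is positive. This proves (ii), and (i) follows from $q(v_i)=0$. It also shows that the $u_i$ are locally Lipschitz and that the $\omega_i$ cover $\Omega$ up to a null set. These conclusions hold for every nonnegative relaxed minimizer.

**Step 5: the cells.** Let $D$ be a component of $\omega_i$. Choose $0\le\phi_n\in C_c^\infty(\Omega)$ converging to $u_i$ in $\mathcal H$. The functions
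$$\mathbf 1_D\min\{(u_i-1/n)^+,\phi_n\}$$
are Lipschitz, compactly supported in $D$, and bounded in $\mathcal H$. They converge in $L^2$ to $u_i\mathbf 1_D$. Hence $u_i\mathbf 1_D\in\mathcal H(D)$, and testing (2) gives $q(u_i\mathbf 1_D)\le0$.

Replacing $u_i$ by $u_i\mathbf 1_D$ therefore gives another relaxed minimizer. Its common zero set is null, so $D=\omega_i$. Thus $\omega_i$ is connected and $\lambda(\omega_i)\le L$. Strict inequality would produce a minimizer violating (i). This proves (iii).

For the original, possibly signed, function $u_i$, the quotient $u_i/|u_i|$ lies in $H^1_{\rm loc}(\omega_i)$ and takes only the values $\pm1$. It is therefore constant.

If $V\in C^1$, then (2) says that on each relatively compact subdomain, $v$ belongs to the class $\mathcal S$ of [CTV] with nonlinearities $f_i(x,s)=(L-V(x))s$. Assertion (iv) is the regularity theorem for that class, [TT, Corollary 8.5], as restated in [HKT, Section 5].

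Finally, let $L<\Sigma$, and let $(\omega_i')$ be any minimal partition. The essential spectrum on $\omega_i'$ starts at or above $\Sigma$, while $\lambda(\omega_i')\le L$. So each cell has a ground state, which can be chosen nonnegative and supported in one component. These ground states form a relaxed minimizer. By (i), $\lambda(\omega_i')=L$. By (iii), their positivity sets cover almost all of $\Omega$. Hence each $\omega_i'$ is connected and agrees with the corresponding positivity set up to a null set. ∎

## References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[CdV] Y. Colin de Verdière, Construction de laplaciens dont une partie finie du spectre est donnée, *Ann. Sci. École Norm. Sup.* 20 (1987).

[CLZ] Z. Chen, C.-G. Long, S. Zhang, Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains, arXiv:2611.39408.

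[CTV] M. Conti, S. Terracini, G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, *Indiana Univ. Math. J.* 54 (2005).

[HHT] B. Helffer, T. Hoffmann-Ostenhof, S. Terracini, Nodal domains and spectral minimal partitions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).

[HKT] M. Hofmann, J. B. Kennedy, H. Tavares, Spectral minimal partitions of unbounded domains, arXiv:2510.00811.

[LOT] J. R. Lee, S. Oveis Gharan, L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, *J. ACM* 61 (2014).

[LS] L. Lovász, A. Schrijver, A Borsuk theorem for antipodal links and a spectral characterization of linklessly embeddable graphs, *Proc. Amer. Math. Soc.* 126 (1998).

[Se] B. Sévennec, Multiplicity of the second Schrödinger eigenvalue on closed surfaces, *Math. Ann.* 324 (2002).

[Sp] E. Sperner, Jr., Zur Symmetrisierung von Funktionen auf Sphären, *Math. Z.* 134 (1973).

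[TT] H. Tavares, S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, *Calc. Var. Partial Differential Equations* 45 (2012).

[TZ] H. Tavares, A. Zilio, Regularity of all minimizers of a class of spectral partition problems, arXiv:2002.04064.
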